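# Brownian limits and transience for Rayleigh Random Flights on the Poisson line SIRSN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall introduced a one-parameter family of Rayleigh Random Flights ("RRF") on the Poisson line model of a Scale-Invariant Random Spatial Network ("SIRSN"). He proved that the speed is neighbourhood-recurrent at a critical parameter value, and asked whether the log-speed obeys a central limit theorem and whether the flight itself is recurrent. We answer both questions, for almost every line pattern and every starting point. At criticality the log-speed, the log-distance from the origin and the number of visits to an interval of speeds converge jointly, after diffusive scaling, to multiples of a Brownian motion, its running maximum and its local time. The flight escapes to infinity, at a rate which we determine up to logarithmic factors. No other parameter value gives recurrent speed.

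**Keywords and phrases:** Brownian local time; corrector; Crofton cell; Dirichlet form; Poisson line process; quenched invariance principle; RRF; SIRSN; transience.

## 1 Introduction

Aldous and Ganesan (2013) and Aldous (2014) proposed SIRSN as models for route-finding on road maps. One example is built from a planar Poisson process $\Pi$ of lines, each marked with a speed $v>0$, with intensity

$$\tfrac{\gamma-1}{2}\,v^{-\gamma}\,dv\,dr\,d\theta. \tag{1}$$

Here $r\in\mathbb R$ is signed distance from the origin $o$, and $\theta\in[0,\pi)$ is direction. Kendall (2017) and Kahn (2016) showed that the fastest routes form a SIRSN when $\gamma>2$.

Kendall (2020) introduced random flights on $\Pi$ to test his conjecture that these routes never halt between their endpoints. Blanc, Curien and Kahn (2024) have since proved that conjecture by other means. The questions he raised about the flights appear to have remained open.

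**Definition 1.** Fix $\gamma>1$ and $\alpha>\gamma-1$. The *SIRSN-RRF* starts at the crossing of two lines $L_{-1},L_0$ of $\Pi$. On joining $L_n$ it chooses a direction by a fair coin and travels at speed $V_n=v(L_n)$. It accepts each line $\ell$ that it then meets with probability $\min\{1,(v(\ell)/V_n)^\alpha\}$, independently, and the first line accepted is $L_{n+1}$. We write $Z_n=(L_{n-1},L_n)$, $X_n$ for the crossing point of these two lines, and $X(t)$ for the position at time $t$.

The main theorem of Kendall (2020) concerns $\gamma\ge2$ and the *critical* value $\alpha=2(\gamma-1)$. It says that $V_n$ almost surely returns infinitely often to each neighbourhood of $V_0$. His concluding section asks for a central limit theorem, and asks whether the flight itself is recurrent, suggesting that it is not.

We prove that in the critical case, conditionally on $\Pi$ and from every starting point,

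$$\frac1{\sqrt n}\Big((\gamma-1)\log V_{\lfloor nt\rfloor},\ \log|X_{\lfloor nt\rfloor}|,\ \#\{k<nt:v_1\le V_k\le v_2\}\Big)\Longrightarrow\Big(\sigma B_t,\ \sigma\max_{s\le t}B_s,\ \frac{\gamma-1}{\sigma}\log\frac{v_2}{v_1}\,\Lambda_t\Big). \tag{2}$$

Here $B$ is standard Brownian motion, $\Lambda$ is its occupation density (local time) at zero, and $\sigma\in(0,\infty)$ is an absolute constant. The third component gives the exact rate of the recurrence found by Kendall.

We also prove that the critical flight tends to infinity and uses each line only finitely often. If $\gamma>2$ then almost surely

$$|X(t)|=t^{(\gamma-1)/(\gamma-2)}(\log t)^{O(1)}.$$

This is also the scaling exponent of the fastest routes.

Several ingredients are borrowed. The stationary environment is due to Kendall (2020), and the ergodicity argument goes back to Kozlov (1985). We use the corrector method of Kipnis and Varadhan (1986), and a forward–backward martingale decomposition in the manner of Lyons and Zheng (1988). Controlling a corrector first on a set of good sites is familiar from Berger and Biskup (2007). Nested cells appear in the treatment of scale-free environments by Gwynne, Miller and Sheffield (2022). The limits in (2) have classical counterparts for independent affine maps (Grincevičius, 1974) and for occupation times (Darling and Kac, 1957). The difficulties here are that $Z$ is not reversible, its transition probabilities degenerate, and each line affects the environment along its whole length.

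Section 2 describes the environment viewed from the flight. Section 3 uses Dirichlet energy to control a function along the nested cells surrounding $o$ (Lemma 6), and deduces a Green function bound (Lemma 7). Section 4 applies these to the position of the flight, for all $\alpha$ (Theorem 8). Section 5 constructs a harmonic version of the log-speed and proves the main result (Theorem 13). Section 6 records what remains open.

## 2 Environment viewed from the SIRSN-RRF

Define the *height* of a line by $h(\ell)=(\gamma-1)\log v(\ell)$, and put $\beta=\alpha/(\gamma-1)>1$. The critical case is $\beta=2$. The intensity (1) becomes $\frac12e^{-h}\,dh\,dr\,d\theta$, so in these coordinates the law of $Z$ depends only on $\beta$. A similarity of ratio $e^t$ adds $t$ to all heights, and preserves the law of $\Pi$.

Let $\Pi_t$ consist of the lines of height greater than $t$. The number of these crossing a segment of length $R$ is Poisson with mean $Re^{-t}$, and they cut the plane into bounded convex cells. Almost surely the lines are in general position and miss $o$, and no cell has two equal angles. The letter $c$ denotes positive constants which may change from line to line.

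A *state* is an ordered pair $x=(\ell',\ell)$ of distinct lines. We say that it is *on* the current line $\ell(x)=\ell$. Write $z(x)$ for the crossing point, $\tilde x=(\ell,\ell')$, and $h(x)$ and $h^*(x)$ for the smaller and larger of the two heights. Put

$$d(x)=h(\ell(x))-h(x),\qquad s(x)=e^{-\beta d(x)},\qquad m(x)=e^{\beta h(x)}.$$

A flight along $\ell$ can be generated by *marking* each state $u$ on $\ell$ independently with probability $s(u)$, and stopping at the first marked state in the chosen direction. The sum of $s(u)$ over a unit segment of $\ell$ has mean $\frac{\beta}{\beta-1}e^{-h(\ell)}$, so marks are locally finite. For distinct states on the same line put

$$K(x,y)=\tfrac12\,s(y)\prod_{u\text{ strictly between }x,y}(1-s(u)),$$

and put $K(x,y)=0$ otherwise. Given $\Pi$, the chain $Z$ has transition matrix $P(x,y)=K(x,\tilde y)$. Since $m(x)K(x,y)$ is symmetric, $m$ is invariant for $P$, and

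$$m(x)P(x,y)=m(y)P(\tilde y,\tilde x). \tag{3}$$

We write $\mathbb P,\mathbb E$ for the law of $\Pi$, and $\mathbb P_x,\mathbb E_x$ for the *quenched* law of the flight from $x$, given $\Pi$. Two elementary facts will be used repeatedly.

*Trapping.* A flight always accepts a faster line. So, with $M_n=\max_{k\le n}h^*(Z_k)$, the points $X_0,\dots,X_n$ lie in a single open cell of $\Pi_t$ whenever $t\ge M_n$.

*Connectivity.* The undirected graph joining $x$ to $y$ when $P(x,y)>0$ is connected. Indeed $x$ is joined to $\tilde y$ whenever $x\ne y$ are on the same line with no faster line between them. Taking $y,u$ close to $x$ gives a path $x,\tilde y,u,\tilde x$. Faster crossings are locally finite, so all states on a line are connected. Finally, any two lines cross.

Now define a probability $\mathbf P$, with expectation $\mathbf E$, as follows. Take two lines $L_{-1},L_0$ through $o$, isotropically oriented with sine-weighted angle. Their smaller height is $0$, and independently $h(L_0)-h(L_{-1})$ has density $\frac12e^{-|u|}$. Add an independent copy of $\Pi$, and run the flight from $(L_{-1},L_0)$. Let $\mathbf P_t$ be the image of $\mathbf P$ under dilation by $e^t$, and put

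$$\mu=\int_{\mathbb R}e^{(\beta-2)t}\,\mathbf P_t\,dt.$$

We consider $\mu$ only on Euclidean-invariant events concerning the pattern and trajectory, and $\mathbf P$ only on similarity-invariant events.

The crossing point and the two heights of a state have intensity $\frac\pi2e^{-h-h'}\,dz\,dh\,dh'$. The bivariate Mecke formula (Last and Penrose, 2017, Theorem 4.4) therefore gives, for Euclidean-invariant $F\ge0$ and any $k\ge0$,

$$\mathbb E\sum_x k(z(x))\,m(x)\,\mathbb E_x[F]=\pi\,\mu(F)\int_{\mathbb R^2}k(z)\,dz. \tag{4}$$

In particular, an invariant statement holds almost everywhere under $\mu$ (or $\mathbf P$) exactly when, for almost every $\Pi$, it holds $\mathbb P_x$-almost surely for every $x$.

**Lemma 2.** *The measure $\mu$ is preserved by the time shift and by the reversals $(Z_0,\dots,Z_n)\mapsto(\tilde Z_n,\dots,\tilde Z_0)$. If $\beta=2$, the same is true of $\mathbf P$. In that case the shift is ergodic for both measures, and conservative for $\mu$.*

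*Proof.* By (3), reversal preserves the weight $m(x_0)P(x_0,x_1)\cdots P(x_{n-1},x_n)$. Take $k$ in (4) to be the indicator of a unit square. Translation invariance allows us to require $z(x_n)$, rather than $z(x_0)$, to lie in the square. This proves reversal invariance of $\mu$. Reversing first on $[0,n+1]$ and then on $[0,n]$ gives shift invariance.

Let $\beta=2$, let $F\ge0$ be a similarity-invariant function of the pattern and $Z_0,\dots,Z_n$, and let $F'$ be its reversal. Then

$$\mathbf EF=\mu\big(F;\,0\le h(Z_0)\le1\big)=\mu\big(F';\,0\le h(Z_n)\le1\big)=\mathbf EF'.$$

So $\mathbf P$ is invariant under reversal, and hence under the shift.

For a shift-invariant event $E$, put $q(x)=\mathbb P_x(E)$. Lévy's zero–one law gives $q(Z_n)\to1_E$. Poincaré recurrence then gives $q(Z_0)=1_E=q(Z_1)$. By connectivity $q$ depends only on $\Pi$. It is therefore constant, since $\Pi$ is ergodic under translations. Thus $\mathbf P$ is ergodic.

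Under $\mu$ the shift is the skew product of the $\mathbf P$-shift by $h(Z_1)-h(Z_0)$. This increment is bounded in modulus by $d(Z_0)+d(\tilde Z_1)$, so is integrable, and it has mean zero by reversal. A skew product of an ergodic probability-preserving map by an integrable real function of mean zero is conservative (Atkinson, 1976). Poincaré recurrence is therefore available for $\mu$, and the same argument proves that $\mu$ is ergodic. ∎

**Remark 3.** Section 4 of Kendall (2020, arXiv version) asserts stationarity of the relative environment for every $\beta>1$, and the behaviour of non-critical flights is deduced from this. Under the law proposed there, both $h(L_{-1})-h(L_0)$ and $h(L_1)-h(L_0)$ have density proportional to $\min\{1,e^{\beta u}\}e^{-u}$. Stationarity would force this density to be even, which happens only for $\beta=2$. The critical theorem is unaffected, but we treat the other cases afresh.

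## 3 Dirichlet forms and Crofton cells

For a function $f$ on states, define

$$\mathcal E(f)=\sum_{x,y}m(x)P(x,y)(f(y)-f(x))^2,\qquad \bar f(x)=\tfrac12\big(f(x)+f(\tilde x)\big),$$

$$g_f(x)^2=\sum_yK(x,y)\big(\bar f(y)-\bar f(x)\big)^2,\qquad \nabla f=f(Z_1)-f(Z_0).$$

Note that $2(\bar f(y)-\bar f(x))=[f(\tilde y)-f(x)]-[f(\tilde x)-f(y)]$. The symmetry of $m(x)K(x,y)$ and Lemma 2 therefore give

$$\sum_x m(x)g_f(x)^2\le\mathcal E(f),\qquad \mu(g_f^2)\le\mu\big((\nabla f)^2\big),\qquad \mathbf E\,g_f^2\le\mathbf E(\nabla f)^2. \tag{5}$$

The second inequality is for Euclidean-invariant $f$. The third is for $\beta=2$ and $f$ with similarity-invariant increments. In both, $g_f$ is evaluated at $Z_0$. We only consider functions for which $g_f$ is finite.

Individual entries of $K$ can be very small. The next lemma avoids estimating them.

**Lemma 4.** *For every state, $|K\bar f(x)-\bar f(x)|\le g_f(x)$. If $x,y$ are on the same line, then*

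$$|K\bar f(y)-K\bar f(x)|\le\sum_{u\in[x,y]}s(u)g_f(u).$$

*Proof.* The first assertion is Cauchy–Schwarz. For the second, order the line so that $x<y$, and let $u^+$ be the first marked state strictly after $u$. Telescoping gives

$$\bar f(y^+)-\bar f(x^+)=\sum_{x<u\le y}1\{u\text{ marked}\}\big(\bar f(u^+)-\bar f(u)\big).$$

The mark at $u$ is independent of $u^+$. Take expectations, and average with the corresponding identity for the opposite direction. ∎

Let $C_t$ be the *Crofton cell* of $\Pi_t$, that is, the open cell containing $o$. Let $r_t$ be its vertex of smallest angle, regarded as a state in either order. Thus $h(r_t)>t$.

Put $\varepsilon=\min\{\frac14,\frac{\beta-1}2\}$. For integers $j$ define

$$\Gamma_j=\{u:h(\ell(u))>j,\ z(u)\in\overline{C}_{j+1}\},\qquad w_j(u)=\exp\big(-\varepsilon e^{-j}|z(u)|-\varepsilon|h(u)-j|\big),$$

$$Y_j=\sum_{u\in\Gamma_j}\frac{e^{-\beta|h(u)-j|}}{w_j(u)}.$$

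**Lemma 5.** *The $Y_j$ are identically distributed with finite mean. Almost surely, for all large $j$,*

$$Y_j\le j^2,\qquad \operatorname{ball}(o,j^{-2}e^j)\subset C_j\subset\operatorname{ball}(o,j^2e^j).$$

*Proof.* Scaling reduces each distribution to the case $j=0$. If $z(u)\in\overline C_1$, then no line of $\Pi_1$ other than those of $u$ crosses the segment from $o$ to $z(u)$. The Mecke formula gives

$$\mathbb EY_0\le\frac\pi2\int_{\mathbb R^2}e^{(\varepsilon-1/e)|z|}dz\int_0^\infty\!\!\int_{\mathbb R}e^{-(\beta-\varepsilon)|\min(h,h')|-h-h'}\,dh'\,dh<\infty.$$

In the same way, the sum of the distances from $o$ to the vertices of $C_0$ has finite mean. Finally, $\Pi_0$ hits $\operatorname{ball}(o,R)$ with probability at most $\pi R$. Apply Markov's inequality and Borel–Cantelli. ∎

Let $\Delta_j(f)$ be the diameter of the set of numbers

$$\{K\bar f(x):x\in\Gamma_j\}\cup\{\bar f(r_t):j\le t\le j+1\}.$$

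**Lemma 6.** *We have*

$$\Delta_j(f)^2\le16\,e^{-\beta j}\,Y_j\sum_u w_j(u)\,m(u)\,g_f(u)^2.$$

*Proof.* Each line of $\Pi_j$ meeting $\overline C_{j+1}$ meets its boundary, and the boundary is itself made from lines of $\Pi_j$. So any two states of $\Gamma_j$ are linked by a polygonal path along $\Pi_j$ in $\overline C_{j+1}$. We take the first and last segments, possibly degenerate, on their current lines. By convexity we can shorten the path so that no line is used twice.

Put $\omega(u)=\min\{1,e^{\beta(h(u)-j)}\}$. Along each segment apply Lemma 4, noting that $s(u)\le\omega(u)$ on $\Gamma_j$. At a corner $u$ we have $\omega(u)=1$, and changing line costs

$$|K\bar f(u)-K\bar f(\tilde u)|\le g_f(u)+g_f(\tilde u).$$

Replacing $K\bar f(r_t)$ by $\bar f(r_t)$ at an end costs $g_f(r_t)$, and $\omega(r_t)=1$. Hence

$$\Delta_j(f)\le4\sum_{u\in\Gamma_j}\omega(u)g_f(u).$$

Now use Cauchy–Schwarz and the identity $\omega(u)^2/m(u)=e^{-\beta j}e^{-\beta|h(u)-j|}$. ∎

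Write $G=\sum_{n\ge0}P^n$ for the Green function.

**Lemma 7.** *The following hold for almost every $\Pi$.*

*(a) From any starting state, a set of finite $m$-measure is visited only finitely often.*

*(b) For all large $j$, if $z(x)\in C_{j+1}$ and $j<h(\ell(x))\le j+1$, then*

$$\sum_{n\ge1}P^n(x,y)\le c\,j^4e^{-\beta j}m(y)\qquad\text{for all }y.$$

*Proof.* Suppose that $f\ge0$ and $\sum mf^2<\infty$. Then $\bar f(r_i)\to0$ as $i\to\infty$, because $m(r_i)\ge e^{\beta i}$. Positivity gives $Pf\le2K\bar f$. By (5) and Lemmas 5 and 6, for large $j$ and all $x\in\Gamma_j$,

$$\bar f(r_j)+Pf(x)\le3\sum_{i\ge j}\Delta_i(f)\le c\,j\,e^{-\beta j/2}\,\mathcal E(f)^{1/2}. \tag{6}$$

We apply this to $f=\sum_{n\le N}P^n1_S$, where $m(S)<\infty$. Put $f_{\max}=\sup f$. This equals $\sup_Sf$ by the strong Markov property. Since $f-Pf\le1_S$,

$$\mathcal E(f)=2\sum mf(f-Pf)\le2f_{\max}\,m(S). \tag{7}$$

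For (a), take $S=\{y\}$. Connectivity and (6) bound $f(y)=f_{\max}$ by a multiple of $\mathcal E(f)^{1/2}$, with a constant independent of $N$. Thus (7) gives $G(y,y)<\infty$ for every $y$. By (3),

$$G(x,y)=\frac{m(y)}{m(x)}G(\tilde y,\tilde x)\le\frac{m(y)}{m(x)}G(\tilde x,\tilde x).$$

Summing over $y$ proves (a).

For (b), take $S=I_j=\{u\in\Gamma_j:h(u)\le j+1\}$. Then

$$m(I_j)\le e^{2\beta}e^{\beta j}Y_j\le c\,j^2e^{\beta j}. \tag{8}$$

Since $f\le1+Pf$, inequalities (6)–(8) give $f_{\max}\le1+cj^2\sqrt{f_{\max}}$. Consequently $G1_{I_j}\le cj^4$ everywhere.

For $x$ as in (b), trapping shows that $K(x,\cdot)$ is supported on $I_j$. Moreover $K(x,u)\le s(u)\le e^{-\beta j}m(u)$. Using (3) once more,

$$\sum_{n\ge1}P^n(x,y)\le e^{-\beta j}\sum_{u\in I_j}m(u)G(\tilde u,y)=e^{-\beta j}m(y)\,G1_{I_j}(\tilde y).$$

This proves (b). ∎

## 4 Long-term behaviour of SIRSN-RRF position

Recall that $M_n$ is $\gamma-1$ times the logarithm of the greatest speed among $L_{-1},\dots,L_n$.

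**Theorem 8.** *Let $\gamma>1$ and $\alpha>\gamma-1$. For almost every $\Pi$ and every starting state, the following hold almost surely.*

*(a) Each line is used only finitely often.*

*(b) If $\alpha<2(\gamma-1)$, then $V_n\to0$ and $X_n$ converges.*

*(c) If $\alpha\ge2(\gamma-1)$, then $M_n\to\infty$ and $\log|X_n|=M_n+O(\log M_n)$. In particular $|X_n|\to\infty$.*

*(d) If $\alpha>2(\gamma-1)$, then $V_n\to\infty$.*

*(e) If $\alpha\ge2(\gamma-1)$ and $\gamma>2$, then $X(t)$ is defined for all $t\ge0$, and*

$$\log|X(t)|=\frac{\gamma-1}{\gamma-2}\log t+O(\log\log t).$$

*Proof.* Say that step $n$ belongs to *stage* $j$ if $j<M_n\le j+1$. Let $T_j$ be the first step of stage $j$, with $T_j=\infty$ if the stage is empty.

For large $j$, trapping confines the flights of stage $j$ to $\overline C_{j+1}$, and hence to within distance $R_j=(j+1)^2e^{j+1}$ of $o$. Also $Z_{T_j}$ satisfies the hypothesis of Lemma 7(b) when $T_j<\infty$. So for large $j$ and any $\psi\ge0$,

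$$\mathbb E_x\sum_{n>T_j}\psi(Z_n)\le c\,j^4e^{-\beta j}\sum_ym(y)\psi(y). \tag{9}$$

*(a)* Fix $\ell\in\Pi$. By the Mecke formula, the states on $\ell$ within distance $R_j$ of $o$ have $m$-measure of mean at most $c(\ell)R_j$. Since $\beta>1$, we have $\sum_jj^4e^{-\beta j}R_j<\infty$. Also $L_{T_j}\neq\ell$ for large $j$. Thus (9) shows that $\ell$ is used in only finitely many stages. By Lemma 7(a) it is used only finitely often in each.

*(b)* Let $S_t=\{x:h(\ell(x))>t\}$. As $1<\beta<2$, the definition of $\mu$ gives $\mu(Z_0\in S_t)=c\,e^{(\beta-2)t}$. For $0<\lambda<1$ put $f(x)=\mathbb E_x\lambda^T$, where $T\ge0$ is the hitting time of $S_t$.

Shift invariance gives $\mu(f)<\infty$. Since $f\le Pf$ off $S_t$,

$$\mu\big((\nabla f)^2\big)=2\mu\big(f(f-Pf)\big)\le c\,e^{(\beta-2)t}. \tag{10}$$

By Lemma 6, Cauchy–Schwarz, (4) and (5),

$$\mathbb E\Delta_j(f)\le c\,e^{(2-\beta)j/2}e^{(\beta-2)t/2}.$$

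Moreover, for each $R$, formula (4) gives

$$\mathbb E\big[\bar f(r_j);\,|z(r_j)|\le Re^j\big]\le c\,R^2e^{(2-\beta)j}\mu(f).$$

The law of $e^{-j}|z(r_j)|$ does not depend on $j$, and $f\le1$. Hence $\mathbb E\bar f(r_j)\to0$ as $j\to-\infty$. Summing over $j<0$ yields $\mathbb E\bar f(r_0)\le c\,e^{(\beta-2)t/2}$.

Let $\lambda\uparrow1$ and then $t\to\infty$. Then $f$ converges to $q(x)=\mathbb P_x(M_n\to\infty)$. By (10), Fatou's lemma and connectivity, $q$ is constant on states. As $\mathbb E\bar q(r_0)=0$, it vanishes.

The flight therefore stays in a bounded cell. Only finitely many lines above any given height meet that cell, so (a) gives $V_n\to0$. If $X_n$ had two limit points, some line would strictly separate them. Once the flight is slower than this line it can cross only by using it, contradicting (a).

*(c)* If $\beta=2$, then $M_n\to\infty$ because $\mu$ is conservative and ergodic. If $\beta>2$, the states in a bounded region have finite $m$-measure: those with $h\le0$ have finite mean measure by (4), and the rest are finite in number. Lemma 7(a) and trapping then give $M_n\to\infty$.

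To enter $C_i$ from outside, the flight must pass through a state located on $\partial C_i$ whose previous line is in $\Pi_i$ and whose current line is not. The involution $u\mapsto\tilde u$ maps these states into $I_i$. By (8) their measure is at most $ci^2e^{\beta i}$.

Take $i=j-\lceil4\log j\rceil$. By (9), the probability of visiting such a state after $T_j$ is at most $cj^{6-4\beta}\le cj^{-2}$. At step $T_j$ the current line has height greater than $j$, and so misses $C_i$. Borel–Cantelli and Lemma 5 show that, for all large $j$, the entire path during stage $j$ satisfies

$$c\,j^{-6}e^j\le|X|\le R_j. \tag{11}$$

*(d)* By (4), the set $\{y:|z(y)|\le R_j,\ h(y)\le j/2\}$ has mean measure at most $cj^4e^{2j}e^{(\beta-2)j/2}$. Multiplying by $j^4e^{-\beta j}$ gives a summable sequence. By (9), for large $j$ every line used in stage $j$ has height greater than $j/2$.

*(e)* Put $\rho=(\gamma-2)/(\gamma-1)>0$, so that a line of height $h$ has speed $e^{(1-\rho)h}$. Let $\psi_j(y)$ be the mean duration of the flight from $y$ if $|z(y)|\le R_j$ and $h(\ell(y))\le j+1$, and zero otherwise.

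A flight along a line of height $h$ ends no later than the first faster line. In the Mecke formula that line is at mean distance $e^h$. Hence

$$\mathbb E\sum_ym(y)\psi_j(y)\le cR_j^2\int_{-\infty}^{j+1}e^{(\rho+\beta-2)h}\,dh\le c\,j^4e^{(\beta+\rho)j}.$$

The first flight of stage $j$ lasts at most $2R_je^{-(1-\rho)j}$. So (9) shows that, if $D_j$ is the duration of stage $j$, then $\sum_{j\ge1}j^{-10}e^{-\rho j}D_j<\infty$ almost surely. Times $t$ in stage $j$ therefore satisfy $t=O(j^{10}e^{\rho j})$.

Conversely, all speeds used so far are at most $e^{(1-\rho)(j+1)}$. Thus (11) gives $t\ge cj^{-6}e^{\rho j}$ for large $j$. Hence $\log t=\rho j+O(\log j)$, while $\log|X(t)|=j+O(\log j)$. ∎

## 5 Long-term behaviour of critical SIRSN-RRF speed

Throughout this section $\beta=2$, *invariant* means similarity-invariant, and $\|\cdot\|$ is the norm of $L^2(\mathbf P)$. Write $H_n=h(Z_n)$.

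Although $Z$ is not reversible, the increments of $H$ have an explicit forward–backward decomposition. Put $b(u)=d(u)/(1-s(u))$ if $d(u)>0$, and $b(u)=0$ otherwise. When $K(x,y)>0$, define

$$\xi(x,y)=d(y)-\sum_{u\text{ strictly between }x,y}b(u)s(u).$$

Set $F_k=\xi(Z_k,\tilde Z_{k+1})$ and $F_k^*=\xi(\tilde Z_{k+1},Z_k)$. Time reversal interchanges $F$ and $F^*$.

**Lemma 9.** *Under $\mathbf P$, the $F_k$ are square-integrable martingale differences, and $H_{k+1}-H_k=F_k^*-F_k$.*

*Proof.* Condition on the pattern, on $Z_0=x$ and on the direction of travel. With $u$ running over the states ahead of $x$,

$$F_0=\sum_ub(u)\big(1\{u\text{ marked}\}-s(u)\big)\,1\{\text{no mark strictly between }x\text{ and }u\}.$$

The terms are centred and orthogonal. Their absolute first moments sum to twice the conditional mean of $d(\tilde Z_1)$, which is finite. Their second moments sum to the conditional mean of $b(\tilde Z_1)d(\tilde Z_1)$. Since $\tilde Z_1$ has the law of $Z_0$,

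$$\mathbf EF_0^2=\frac12\int_0^\infty\frac{u^2e^{-u}}{1-e^{-2u}}\,du<\infty.$$

Finally, both $H_{k+1}-H_k$ and $F_k^*-F_k$ equal $d(Z_k)-d(\tilde Z_{k+1})$. ∎

**Lemma 10.** *There is a function $\chi$ on states, defined up to an additive constant and with invariant increments, such that:*

*(a) $\Phi=h+\chi$ satisfies $P\Phi=\Phi$;*

*(b) $\bar\chi(r_t)/t\to0$ almost surely as $t\to\infty$;*

*(c) $\sigma=\|\nabla\Phi\|$ lies in $(0,\infty)$.*

*Proof.* Let $\delta=Ph-h$, an invariant function in $L^2$. For invariant $\psi\in L^2$, Lemma 9 and reversal give

$$\mathbf E[\psi(Z_0)F_0]=0,\qquad \mathbf E[\psi(Z_1)F_0^*]=\mathbf E[\psi(\tilde Z_0)F_0]=0.$$

Therefore $\mathbf E[\psi\delta]=-\mathbf E[F_0^*\nabla\psi]$.

For $\lambda>0$ solve $(\lambda+I-P)\psi_\lambda=\delta$ in $L^2$. Taking the inner product with $\psi_\lambda$,

$$\lambda\|\psi_\lambda\|^2+\tfrac12\|\nabla\psi_\lambda\|^2\le\|F_0\|\,\|\nabla\psi_\lambda\|.$$

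So $\nabla\psi_\lambda$ is bounded in $L^2$, and $\lambda\psi_\lambda\to0$ as $\lambda\to0$.

By weak compactness and Mazur's lemma, there are convex combinations $\psi^{(n)}$ such that $(I-P)\psi^{(n)}\to\delta$ in $L^2$, while $\nabla\psi^{(n)}$ converges both in $L^2$ and almost surely. By (4) and connectivity, $\psi^{(n)}(y)-\psi^{(n)}(x)$ converges for all pairs of states. Call the limit $\chi(y)-\chi(x)$. Then $P\chi-\chi=-\delta$, which proves (a).

For any $f$ with invariant increments, Lemma 6, (4) and (5) give

$$\mathbb E\Delta_0(f)\le c\,\|\nabla f\|.$$

Here the factor $e^{-\varepsilon|h(u)|}$ in $w_0$ makes the integral over heights converge.

By scale invariance, $\bar\chi(r_{j+1})-\bar\chi(r_j)$ is thus a stationary integrable sequence. Birkhoff's theorem shows that $\bar\chi(r_j)/j$ has an almost sure limit $\zeta$. For each $n$ the variables $\bar\psi^{(n)}(r_j)$ are identically distributed, so they are $o(j)$ in probability. Fatou's lemma gives

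$$\mathbb E|\zeta|\le\mathbb E\Delta_0(\chi-\psi^{(n)})\le c\,\|\nabla\chi-\nabla\psi^{(n)}\|\longrightarrow0.$$

Also $\Delta_j(\chi)/j\to0$ almost surely. This proves (b).

Clearly $\sigma<\infty$. If $\sigma=0$, then $\Phi$ is constant by connectivity. But (b) gives $\bar\Phi(r_t)\ge t+o(t)$, a contradiction. ∎

Thus $N_n=\Phi(Z_n)-\Phi(Z_0)$ is a martingale with stationary ergodic square-integrable increments. To compare it with $H_n$, we control $\chi$ on a set of good states, and then control the excursions away from that set.

For $t\ge h^*(x)$, let $r_t(x)$ be the vertex of smallest angle of the cell of $\Pi_t$ containing $z(x)$.

**Lemma 11.** *There are an invariant set of states $A=\tilde A$ with $\mathbf P(Z_0\in A)>0$, and a deterministic increasing function $\eta(r)=o(r)$, such that for all $x\in A$ and $t\ge h^*(x)$,*

$$|\chi(x)-\bar\chi(r_t(x))|\le\eta(t-h(x)),\qquad h^*(x)-h(x)\le\eta(0). \tag{12}$$

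*Let $\tau_0<\tau_1<\cdots$ be the times of visits to $A$, and put*

$$O_i=\max_{\tau_i\le k\le\tau_{i+1}}\big\{|N_k-N_{\tau_i}|+|H_k-H_{\tau_i}|+h^*(Z_k)-H_k\big\}.$$

*Then $\mathbf E[O_0^2;Z_0\in A]<\infty$, and $O_i=o(\sqrt i)$ almost surely.*

*Proof.* The cells $C_t$ exhaust the plane, so each state has $r_t(x)=r_t$ for large $t$. By Lemma 10(b), the invariant functions

$$\sup_{t\ge h^*(x)}\frac{|\chi(x)-\bar\chi(r_t(x))|}{R+t-h(x)}$$

decrease to zero as $R\to\infty$. By Egorov's theorem the convergence is uniform on an invariant set of probability greater than $\frac12$, on which we may also assume that $h^*-h$ is bounded. Intersecting this set with its image under $x\mapsto\tilde x$ gives $A$ and (12).

Kac's formula states that, for a non-negative stationary sequence $(W_k)$ of functionals of the flight,

$$\mathbf E\Big[\sum_{k<\tau_1}W_k;\,Z_0\in A\Big]=\mathbf EW_0.$$

Combining it with Doob's inequality gives

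$$\mathbf E\Big[\max_{k\le\tau_1}\Big|\sum_{i<k}F_i\Big|^2;\,Z_0\in A\Big]\le4\,\mathbf EF_0^2,$$

and the analogous bound for $N$.

Since $A=\tilde A$, reversal on $[0,n]$ preserves the event $\{Z_0\in A,\ \tau_1=n\}$. It turns each partial sum of $F^*$ into a difference of two partial sums of $F$. So the same bound holds for $F^*$, with $16$ in place of $4$, and Lemma 9 then controls $H$. The remaining term $h^*(Z_k)-H_k$ is stationary and square-integrable, and Kac's formula applies to its square directly.

Given $Z_0\in A$, the $O_i$ are identically distributed with finite second moment. Borel–Cantelli gives $O_i=o(\sqrt i)$. This event is shift-invariant, so it has probability one. ∎

**Lemma 12.** *Almost surely,*

$$\max_{k\le n}\big(|H_k-N_k|+|h^*(Z_k)-N_k|\big)=o\Big(\sqrt n+\max_{k\le n}|N_k|\Big).$$

*Proof.* By Lemma 11, $\max_{k\le n}(h^*(Z_k)-H_k)=o(\sqrt n)$. It also suffices to estimate $H-N$ at times $\tau_i\le n$.

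By trapping, $r_t(Z_{\tau_i})=r_t(Z_{\tau_0})$ for $t=M_{\tau_i}$. Hence (12) gives

$$|\chi(Z_{\tau_i})-\chi(Z_{\tau_0})|\le2\eta\Big(2\max_{k\le n}|H_k|+o(\sqrt n)\Big).$$

Since $H_k-N_k+\chi(Z_k)$ is constant in $k$, we obtain

$$\max_{k\le n}|H_k-N_k|=o\Big(\sqrt n+\max_{k\le n}|H_k|\Big).$$

The triangle inequality allows us to replace $H$ by $N$ on the right. ∎

We can now state and prove the main result.

**Theorem 13.** *There is an absolute constant $\sigma\in(0,\infty)$ with the following properties. Let $\gamma>1$, $\alpha=2(\gamma-1)$ and $0<v_1<v_2$. For almost every $\Pi$ and every starting state $x$, the joint convergence (2) holds in law under $\mathbb P_x$, for the topology of locally uniform convergence. Moreover, $\mathbb P_x$-almost surely,*

$$\limsup_{n\to\infty}\frac{(\gamma-1)\log V_n}{\sqrt{2n\log\log n}}=\sigma,\qquad \liminf_{n\to\infty}\frac{(\gamma-1)\log V_n}{\sqrt{2n\log\log n}}=-\sigma.$$

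*Proof.* The constant $\sigma$ comes from Lemma 10, which does not involve $\gamma$.

*Step 1: speed and position.* By Birkhoff's theorem and (4), for almost every $\Pi$ and every $x$, we have $\mathbb P_x$-almost surely

$$\frac1n\sum_{k<n}\mathbb E_{Z_k}\big[N_1^2;\,|N_1|>R\big]\longrightarrow\mathbf E\big[N_1^2;\,|N_1|>R\big],\qquad R=0,1,2,\dots$$

These limits give the conditional variance and Lindeberg conditions of the martingale invariance principle (Helland, 1982). Thus $n^{-1/2}N_{\lfloor nt\rfloor}\Rightarrow\sigma B_t$ under $\mathbb P_x$.

Now $(\gamma-1)\log V_n$ lies between $H_n$ and $h^*(Z_n)$. Lemma 12 and Theorem 8(c) therefore give the first two components of (2).

A martingale with stationary ergodic increments of variance $\sigma^2$ satisfies $\limsup N_n/\sqrt{2n\log\log n}=\sigma$ almost surely (Stout, 1970). Apply this to $\pm N$ and use Lemma 12 to obtain the last assertion of the theorem.

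*Step 2: a discrete Tanaka formula.* For $x\in A$ and real $t$, define

$$f_t(x)=1\{h^*(x)\le t\}\,\big(h(x)-t+\chi(x)-\bar\chi(r_t(x))\big).$$

By (12),

$$\big|f_t(x)+(t-h(x))^+\big|\le\eta\big((t-h(x))^+\big). \tag{13}$$

Put $J_k=h^*(Z_{\tau_i})$ for $\tau_i\le k<\tau_{i+1}$, and $J_k=0$ for $k<\tau_0$. By Lemmas 11 and 12, $\max_{k\le n}|J_k-N_k|=o(\sqrt n)$ in probability. Define

$$\varphi_i(t)=f_t(Z_{\tau_{i+1}})-f_t(Z_{\tau_i})-1\{J_{\tau_i}\le t\}\,(N_{\tau_{i+1}}-N_{\tau_i}).$$

Writing $\Delta N_k=N_{k+1}-N_k$, we have

$$\sum_{i<p}\varphi_i(t)=f_t(Z_{\tau_p})-f_t(Z_{\tau_0})-\sum_{k=\tau_0}^{\tau_p-1}1\{J_k\le t\}\,\Delta N_k. \tag{14}$$

If $t<H_{\tau_i}-O_i$, all three terms of $\varphi_i(t)$ vanish. If $t>H_{\tau_i}+O_i$, trapping gives $r_t(Z_{\tau_i})=r_t(Z_{\tau_{i+1}})$, and the terms cancel. For the remaining $t$, inequality (13) gives $|\varphi_i(t)|\le c(1+O_i)$.

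Consider the Euclidean-invariant functional $\varphi=1\{Z_0\in A\}\varphi_0(0)$. By scaling and Lemma 11,

$$\mu(|\varphi|)=\mathbf E\Big[\int|\varphi_0(t)|\,dt;\,Z_0\in A\Big]\le c\,\mathbf E\big[O_0(1+O_0);\,Z_0\in A\big]<\infty.$$

*Step 3: we show that $\mu(\varphi)=-\sigma^2/2$.* We use Lenglart's inequality: a square-integrable martingale $W$ started at zero satisfies

$$\Pr\Big(\max_{k\le n}|W_k|>a\Big)\le a'/a^2+\Pr\big(\langle W\rangle_n>a'\big)\qquad(a,a'>0).$$

Work under $\mathbf P$. Let $p$ be the first index with $n'=\tau_p\ge n$, so that $n'/n\to1$. By Birkhoff's theorem,

$$\frac1n\sum_{i<p}\int\varphi_i(t)\,dt\longrightarrow\mu(\varphi).$$

Put $D=R\sqrt n$. By Step 1 and Lemma 11, the event that $|H_{\tau_i}|+O_i<D$ for all $i\le p$ has probability arbitrarily close to one, when $R$ and then $n$ are large. On this event, integrate (14) over $[-D,D]$ and use (13):

$$\sum_{i<p}\int\varphi_i(t)\,dt=-\tfrac12(D-H_{n'})^2+\tfrac12(D-H_{\tau_0})^2-\sum_{k=\tau_0}^{n'-1}(D-J_k)\,\Delta N_k+o(n).$$

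The martingale $\sum(J_k-N_k)\Delta N_k$ has predictable variation $o(n^2)$ in probability up to time $2n$. By Lenglart's inequality we may replace $J_k$ by $N_k$, at a cost which is $o(n)$ in probability. At the same cost we may replace $H_{n'}$ by $N_{n'}$, and $\tau_0$ by $0$. What remains is

$$-\tfrac12N_{n'}^2+\sum_{k<n'}N_k\,\Delta N_k=-\tfrac12\sum_{k<n'}(\Delta N_k)^2\sim-\tfrac12\sigma^2n.$$

This proves the claim.

*Step 4: occupation times.* Return to $\mathbb P_x$. Take $t=0$ in (14), and use (13) with Lemmas 11 and 12. Locally uniformly in $u\ge0$, and with an error that is $o(\sqrt n)$ in probability,

$$\sum_{i:\,\tau_i<nu}\varphi_i(0)=-\big(N_{\lfloor nu\rfloor}\big)^--\sum_{k<nu}1\{J_k\le0\}\,\Delta N_k+o(\sqrt n). \tag{15}$$

After division by $\sqrt n$, the last sum converges to $\sigma\int_0^u1\{B\le0\}\,dB$, jointly with the convergence of Step 1. To check this, fix $\epsilon>0$ and replace its integrand by $1\{N_{k'}\le0\}$, where $k'$ is the largest multiple of $\lfloor\epsilon n\rfloor$ not exceeding $k$. The resulting Riemann sums converge by the continuous mapping theorem, and their limits converge to the stochastic integral as $\epsilon\to0$.

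Brownian motion spends no time at zero. Hence the proportion of steps at which the two integrands differ tends to zero in probability, as $n\to\infty$ and then $\epsilon\to0$. By Birkhoff's theorem, the conditional variances $\mathbb E_{Z_k}N_1^2$ are uniformly integrable in Cesàro mean. The predictable variation of the error is therefore negligible compared with $n$, and Lenglart's inequality completes the check.

Tanaka's formula reads $B_u^-=-\int_0^u1\{B\le0\}\,dB+\frac12\Lambda_u$. So (15), divided by $\sqrt n$, converges to $-\frac12\sigma\Lambda_u$.

Finally, Hopf's theorem states that, for a conservative ergodic measure-preserving map, the ratio of the ergodic sums of two integrable functions tends almost everywhere to the ratio of their integrals, provided the denominator is non-negative with positive integral (Aaronson, 1997, Section 2.2). We have

$$\mu(v_1\le V_0\le v_2)=(\gamma-1)\log(v_2/v_1).$$

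Lemma 2, (4) and Step 3 therefore give, $\mathbb P_x$-almost surely,

$$\frac{\sum_{i:\,\tau_i<n}\varphi_i(0)}{\#\{k<n:v_1\le V_k\le v_2\}}\longrightarrow\frac{-\sigma^2/2}{(\gamma-1)\log(v_2/v_1)}.$$

Together with the limit of (15), this gives the third component of (2), jointly with the other two. ∎

## 6 Conclusion

The speed of the SIRSN-RRF is neighbourhood-recurrent precisely when $\alpha=2(\gamma-1)$. In that case it spends of order $\sqrt n$ of its first $n$ steps in any given compact interval of positive speeds. Neighbourhood recurrence cannot be strengthened to point recurrence: distinct lines have distinct speeds, so by Theorem 8(a) each exact speed occurs only finitely often. The position is transient, and its logarithmic distance from the origin follows the running maximum of the log-speed.

Two questions are not settled here.

First, we have not evaluated $\sigma$. Lemma 9 gives $\|H_n-H_0\|\le2\|F_0\|\sqrt n$, and hence $\sigma^2\le4\,\mathbf EF_0^2=\frac72\zeta(3)$, where $\zeta$ now denotes the Riemann zeta function.

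Second, Theorem 8 gives no rate for the speed away from criticality. We expect $n^{-1}\log V_n$ to have a non-zero deterministic limit. In view of Remark 3, a proof by the ergodic theorem would need a different stationary law for the environment.
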